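\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\HH}{{\mathcal H}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\uno}{{\mathbf{1}}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\baselineskip15pt

\title[Wave operators on the line]
{A short proof of the $L^p$-boundedness of the
wave operators on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
    Let $W_{\pm}$ be the wave operators of $H=-d^{2}/dx^{2}+V(x)$.
    We give a short proof of the theorem of D'Ancona and Fanelli that
    $W_{\pm}$, $W_{\pm}^{*}$ are bounded on $L^{p}$ for $1<p<\infty$,
    and that at $p=\infty$ the operators $W_{\pm}$ obey an estimate
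    involving the Hilbert transform. We assume only
    $(1+|x|)V\in L^{1}$. All energies are treated together, and a
    resonance is handled by one elementary Wronskian identity.
    The original statement also asserts the endpoint estimate for
    $W_{\pm}^{*}$. We show that, under the original hypotheses, this is
    true if and only if the transmission coefficient equals $1$ at
    zero energy.
\end{abstract}

\maketitle

\section{Introduction}\label{sec.intro}

Consider on $L^{2}(\R)$ the selfadjoint operators $H_{0}=-d^{2}/dx^{2}$
and $H=H_{0}+V(x)$, where $V$ is real and integrable. The
\emph{wave operators}
\begin{equation*}
    W_{\pm}g=\lim_{s\to\pm\infty}e^{isH}e^{-isH_{0}}g
\end{equation*}
map $L^{2}$ isometrically onto the absolutely continuous subspace of $H$.
If $P_{ac}$ is the projection on this subspace, then
$f(H)P_{ac}=W_{\pm}f(H_{0})W_{\pm}^{*}$ for every bounded Borel
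function $f$. Thus $L^{p}$ bounds for $W_{\pm}$ and $W_{\pm}^{*}$
carry multiplier theorems and dispersive estimates over from
$H_{0}$ to $H$.

The study of such bounds was begun by Yajima in higher dimension
(see \cite{Ya}). On the line, the first results are due to
Weder \cite{We99} and Artbazar--Yajima \cite{AY}.
Some notation is needed to describe them. We write
$V\in L^{1}_{\gamma}$ if $(1+|x|)^{\gamma}V\in L^{1}(\R)$.
For $V\in L^{1}_{1}$ and $\lambda\in\R$, the \emph{Jost functions}
\begin{equation*}
    f_{\pm}(\lambda,x)=e^{\pm i\lambda x}m_{\pm}(\lambda,x)
\end{equation*}
solve $-f''+Vf=\lambda^{2}f$, with $m_{\pm}\to1$ as $x\to\pm\infty$.
A prime always denotes $\partial_{x}$, and $[f,g]=fg'-f'g$.
The Wronskian and the \emph{transmission coefficient} are
\begin{equation*}
    w(\lambda)=[f_{-},f_{+}],\qquad
    T(\lambda)=\frac{2i\lambda}{w(\lambda)},
\end{equation*}
and $0$ is called a \emph{resonance} if $w(0)=0$.
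Finally, $\hat g(\lambda)=\int e^{-i\lambda y}g(y)dy$, and the Hilbert
transform $\HH$ is the Fourier multiplier with symbol
$-i\,\mathrm{sgn}\,\lambda$.

Weder obtained the $L^{p}$ bounds, $1<p<\infty$, for
$V\in L^{1}_{\gamma}$ with $\gamma>5/2$, or $\gamma>3/2$ in the absence
of a resonance. D'Ancona and Fanelli \cite[Theorem 1.1]{DF} lowered
these exponents to $\gamma=2$ and $\gamma=1$ respectively, and gave an
estimate at $p=\infty$. Later Weder \cite{We22} reached $\gamma=1$ in all
cases, even for matrix potentials. Our purpose is to give a simpler proof
of the scalar result, in the following form.

\begin{thm}\label{thm.1}
    Let $V\in L^{1}_{1}$ be real valued, with or without a resonance.
    There are linear operators $A_{\pm},B_{\pm}$ on $L^{1}+L^{\infty}$,
    bounded on $L^{p}$ for every $1\le p\le\infty$, such that
    \begin{equation}\label{eq.AB}
        W_{\pm}=A_{\pm}+B_{\pm}\HH\qquad\text{on }L^{2}.
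    \end{equation}
    Consequently $W_{\pm}$ and $W_{\pm}^{*}$ have bounded extensions
    to $L^{p}$ for $1<p<\infty$, and
    \begin{equation}\label{eq.end}
        \|W_{\pm}g\|_{L^{\infty}}\le
        C\|g\|_{L^{\infty}}+C\|\HH g\|_{L^{\infty}}
    \end{equation}
    whenever $g\in L^{\infty}\cap L^{p}$ for some $p<\infty$ and
    $\HH g\in L^{\infty}$.
\end{thm}

Theorem 1.1 of \cite{DF} contains one more assertion, namely that
\begin{equation}\label{eq.endstar}
    \|W^{*}_{\pm}g\|_{L^{\infty}}\le
    C\|g\|_{L^{\infty}}+C\|\HH g\|_{L^{\infty}}
\end{equation}
for the same functions $g$. \emph{This assertion is false in general.}
The next result decides it for every potential allowed in \cite{DF}.
We shall see that $T$ extends continuously to $\lambda=0$, and that
$T(0)=0$ when there is no resonance.

\begin{prop}\label{prop.1}
    Let $V\in L^{1}_{1}$ be real valued.
    \begin{enumerate}
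    \item[(i)] If $T(0)\neq1$, in particular if $0$ is not a resonance,
    then \eqref{eq.endstar} fails: for $g_{n}(x)=e^{-|x|/n}$ one has
    $\|\HH g_{n}\|_{L^{\infty}}\le\|g_{n}\|_{L^{\infty}}=1$ and
    $\|W^{*}_{\pm}g_{n}\|_{L^{\infty}}\to\infty$.
    \item[(ii)] If $T(0)=1$ and $V\in L^{1}_{3/2}$ (for instance
    $V\in L^{1}_{2}$), then $W_{\pm}$ and $W^{*}_{\pm}$ are bounded on
    $L^{p}$ for all $1\le p\le\infty$, and \eqref{eq.endstar} holds
    even without its last term.
    \end{enumerate}
\end{prop}

\begin{remark}\label{rem.compare}
The proof in \cite{DF} uses a Born series at high energy. At low energy
it uses growth estimates for the Fourier transforms of $m_{\pm}$, a
term by term decomposition in the resonant case, and an
interpolation lemma.

The shortest earlier route known to us has two steps. First one factors
$W_{\pm}$ on each half line through a transformation operator, as in
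\cite{We99}, \cite{DMW}, \cite{We22}, and bounds this operator by
pointwise kernel estimates and Schur's test. Then one needs the theorem
of Egorova, Kopylova, Marchenko and Teschl \cite[Theorem 2.1]{EKMT} that
the scattering coefficients lie in the Wiener algebra. The difficult part
is the resonant case of that theorem. It rests on a lemma going back to
Guseinov \cite{Gu}, which is proved by deriving a new integral equation
from the Gelfand--Levitan--Marchenko equation of inverse scattering and
solving it by successive approximations.

We keep the factorization, and prove both steps from the single bound
\begin{equation*}
    \int_{x_{0}}^{\infty}\|m_{+}'(\cdot,x)\|_{\cA}\,dx<\infty
\end{equation*}
in the Wiener algebra $\cA$, and its analogue for $m_{-}$. The first step
becomes Minkowski's inequality. In the second, Guseinov's lemma is
replaced by the identity
\begin{equation*}
    [u,m_{\pm}]'=\mp2i\lambda\,u\,m_{\pm}'\qquad\text{if }u''=Vu,
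\end{equation*}
which displays the factor $\lambda$ that has to be divided out of
$w(\lambda)$. No inverse scattering theory and no pointwise kernel
estimates are needed.
\end{remark}

\begin{remark}\label{rem.credit}
Besides Weder's factorization, we borrow the following ideas.
Lemma \ref{lem.m} is a norm version of estimates of Deift and Trubowitz
\cite{DT}. The use of Wiener's lemma for $L^{p}$ estimates on the line
follows Goldberg and Schlag \cite{GS}. The statement of Lemma \ref{lem.T}
and the treatment of $T$ in the nonresonant case are from \cite{EKMT}.
Comparison with the zero energy solution is a familiar device
(see \cite{AK}), and the values of $[u,m_{\pm}]$ at one point already occur
in \cite{EKMT}; the simplification comes from differentiating in $x$.

Apart from the Volterra equation for $m_{\pm}$, we quote three classical
results: Wiener's lemma, M.~Riesz's theorem that $\HH$ is bounded on
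$L^{p}$ for $1<p<\infty$, and the $L^{2}$ representation \eqref{eq.rep}
of the wave operator.
\end{remark}

\begin{remark}\label{rem.end}
Formula \eqref{eq.AB} also gives
$\|W_{\pm}g\|_{L^{1}}\le C\|g\|_{L^{1}}+C\|\HH g\|_{L^{1}}$, as conjectured
in \cite[Remark 1.1]{DF}; a decomposition of this kind is
implicit in \cite{We22}. In the adjoint
$W_{\pm}^{*}=A_{\pm}^{*}-\HH B_{\pm}^{*}$ the Hilbert transform acts last,
which explains why \eqref{eq.endstar} can fail.
Part (ii) of Proposition \ref{prop.1} was proved in \cite{We99} for
$\gamma>5/2$. When $T(0)\ne1$, Huang and Yao \cite{HY} showed, under
stronger assumptions on $V$, that $W_{\pm}$ are unbounded on $L^{1}$ and on
$L^{\infty}$; part (i) sharpens the first of these two conclusions.
\end{remark}

Section \ref{sec.jost} places the Jost functions and the scattering
coefficients in the Wiener algebra, and Section \ref{sec.Lp} deduces
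Theorem \ref{thm.1}. Section \ref{sec.end}, which is not needed for
the theorem, contains the proof of Proposition \ref{prop.1}.

\section{Fourier properties of the scattering data}\label{sec.jost}

From now on $V\in L^{1}_{1}$. The \emph{Wiener algebra} $\cA$
is the Banach algebra of functions
\begin{equation*}
    a(\lambda)=c+\int_{\R}e^{i\lambda t}h(t)\,dt,\qquad
    c\in\C,\quad h\in L^{1},\qquad
    \|a\|_{\cA}=|c|+\|h\|_{L^{1}},
\end{equation*}
and $\cA_{0}$ is the closed ideal where $c=0$. Clearly
$\sup|a|\le\|a\|_{\cA}$. Multiplication by $e^{i\lambda s}$ translates $h$,
so it is an isometry of $\cA_{0}$, strongly continuous in $s$.
\emph{Wiener's lemma} (see \cite[Chapter VIII]{Ka}) states that if
$a\in1+\cA_{0}$ has no real zeros, then $1/a\in1+\cA_{0}$.

\begin{lem}\label{lem.m}
    The functions $m_{\pm}(\cdot,x)-1$ and $m_{\pm}'(\cdot,x)$ belong to
    $\cA_{0}$. In the norm of $\cA$ they are continuous in $x$ and tend
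    to $0$ as $x\to\pm\infty$. For every $x_{0}\in\R$,
    \begin{equation}\label{eq.BV}
        \int_{x_{0}}^{\infty}\|m_{+}'(\cdot,x)\|_{\cA}\,dx+
        \int_{-\infty}^{x_{0}}\|m_{-}'(\cdot,x)\|_{\cA}\,dx<\infty.
    \end{equation}
\end{lem}

\begin{proof}
By the symmetry $x\mapsto-x$ it suffices to treat $m_{+}$. Put
\begin{equation*}
    \eta(x)=\int_{x}^{\infty}|V(t)|\,dt,\qquad
    \Gamma(x)=\int_{x}^{\infty}(t-x)|V(t)|\,dt
      =\int_{x}^{\infty}\eta(t)\,dt.
\end{equation*}
The function $m_{+}$ is the solution of the Volterra equation
\begin{equation}\label{eq.volterra}
    m_{+}(\lambda,x)=1+\int_{x}^{\infty}
       E_{t-x}(\lambda)V(t)m_{+}(\lambda,t)\,dt,\qquad
    E_{s}(\lambda)=\int_{0}^{s}e^{2i\lambda r}dr,
\end{equation}
that is, with $t_{0}=x$,
\begin{equation}\label{eq.series}
    m_{+}(\cdot,x)-1=\sum_{n\ge1}\ \int_{x<t_{1}<\dots<t_{n}}\
       \prod_{j=1}^{n}E_{t_{j}-t_{j-1}}V(t_{j})\,dt_{1}\dots dt_{n}.
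\end{equation}
We have $E_{s}\in\cA_{0}$, $\|E_{s}\|_{\cA}=s$ and
$t_{j}-t_{j-1}\le t_{j}-x$, so the $n$-th term has norm at most
$\Gamma(x)^{n}/n!$. Hence the sum is a continuous $\cA_{0}$-valued function
of $x$, of norm at most $e^{\Gamma(x)}-1$. Differentiating
\eqref{eq.volterra} gives
\begin{equation*}
    -m_{+}'(\lambda,x)=\int_{x}^{\infty}e^{2i\lambda(t-x)}V(t)\,dt
     +\int_{x}^{\infty}e^{2i\lambda(t-x)}V(t)
        \bigl(m_{+}(\lambda,t)-1\bigr)dt.
\end{equation*}
Both terms are continuous in $x$ with values in $\cA_{0}$. The first has
norm $\eta(x)$, and the second has norm at most $(e^{\Gamma(x)}-1)\eta(x)$.
Thus $\|m_{+}'(\cdot,x)\|_{\cA}\le e^{\Gamma(x)}\eta(x)$, which tends to $0$
at $+\infty$ and is integrable on $(x_{0},\infty)$.
\end{proof}

We next recall how the reflection coefficients arise. Let $\lambda\neq0$.
Since $V$ is real, $\overline{f_{\pm}(\lambda,x)}=f_{\pm}(-\lambda,x)$,
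and letting $x\to\pm\infty$ we find
$[\bar f_{+},f_{+}]=[f_{-},\bar f_{-}]=2i\lambda$. Therefore
$f_{\mp}=\alpha\bar f_{\pm}+\beta_{\pm}f_{\pm}$, where
$\alpha=w/(2i\lambda)$ for both signs. Substituting this in the two
Wronskians just computed gives $|\alpha|^{2}-|\beta_{\pm}|^{2}=1$.
In particular $w(\lambda)\neq0$, and $T=1/\alpha$,
$R_{\pm}=\beta_{\pm}/\alpha$ satisfy
\begin{equation}\label{eq.scat}
    T(\lambda)f_{\mp}(\lambda,x)=
      f_{\pm}(-\lambda,x)+R_{\pm}(\lambda)f_{\pm}(\lambda,x),\qquad
    |T|^{2}+|R_{\pm}|^{2}=1.
\end{equation}

\begin{lem}\label{lem.T}
    The functions $T-1$ and $R_{\pm}$ extend to elements of $\cA_{0}$.
\end{lem}

\begin{proof}
At any point $x$ we have
\begin{equation}\label{eq.w}
    w=2i\lambda\,m_{+}m_{-}+[m_{-},m_{+}].
\end{equation}

Suppose first that $w(0)\neq0$. The function
$\nu=(2i\lambda-1)^{-1}=-\int_{0}^{\infty}e^{2i\lambda t-t}dt$ is in
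$\cA_{0}$, and $2i\lambda\nu=1+\nu$. By \eqref{eq.w} and Lemma \ref{lem.m},
$\nu w\in1+\cA_{0}$. As $\nu w$ has no zeros, Wiener's lemma gives
$T=(1+\nu)/(\nu w)\in1+\cA_{0}$. Note that $T(0)=0$ in this case.

Suppose now that $w(0)=0$. Then $u''=Vu$ has a solution $u\not\equiv0$
proportional to both $m_{+}(0,\cdot)$ and $m_{-}(0,\cdot)$. By
Lemma \ref{lem.m}, $u$ is bounded and $u'\to0$ at $\pm\infty$. Normalize
it so that $u(x_{0})=1$ at some point $x_{0}$. From
$m_{\pm}''\pm2i\lambda m_{\pm}'=Vm_{\pm}$ we get
\begin{equation*}
    [u,m_{\pm}]'=u\,m_{\pm}''-Vu\,m_{\pm}=\mp2i\lambda\,u\,m_{\pm}'.
\end{equation*}
Since $[u,m_{\pm}]\to0$ as $x\to\pm\infty$, integration yields
$[u,m_{\pm}](x_{0})=2i\lambda\,b_{\pm}$, where
\begin{equation}\label{eq.b}
    b_{+}=\int_{x_{0}}^{\infty}u(x)\,m_{+}'(\cdot,x)\,dx,\qquad
    b_{-}=\int_{-\infty}^{x_{0}}u(x)\,m_{-}'(\cdot,x)\,dx.
\end{equation}
These integrals converge in $\cA_{0}$ by \eqref{eq.BV}. Now insert the
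algebraic identity
$u\,[m_{-},m_{+}]=m_{-}[u,m_{+}]-m_{+}[u,m_{-}]$ in \eqref{eq.w} at
$x=x_{0}$, and divide by $2i\lambda$:
\begin{equation}\label{eq.invT}
    \frac1T=\bigl(m_{+}m_{-}+m_{-}b_{+}-m_{+}b_{-}\bigr)\big|_{x=x_{0}}.
\end{equation}
The right hand side is in $1+\cA_{0}$. Its modulus is at least $1$ for
$\lambda\neq0$ by \eqref{eq.scat}, hence also at $\lambda=0$ by continuity.
Wiener's lemma again gives $T\in1+\cA_{0}$.

Finally, in either case, fix $x$ with $\pm x$ so large that
$\|m_{\pm}(\cdot,x)-1\|_{\cA}<1$. Then $m_{\pm}(\cdot,x)$ is invertible in
$\cA$, and by \eqref{eq.scat}
\begin{equation}\label{eq.R}
    R_{\pm}(\lambda)=e^{\mp2i\lambda x}\,
    \frac{T(\lambda)m_{\mp}(\lambda,x)-m_{\pm}(-\lambda,x)}
         {m_{\pm}(\lambda,x)}.
\end{equation}
The numerator is in $\cA_{0}$, and therefore so is $R_{\pm}$.
\end{proof}

\section{The $L^{p}$ analysis}\label{sec.Lp}

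We use the classical expression of the wave operator through the
generalized eigenfunctions: if
$\hat g\in C_{0}^{\infty}(\R\setminus\{0\})$, then
\begin{equation}\label{eq.rep}
    W_{-}g(x)=\frac1{2\pi}\int_{0}^{\infty}T(\lambda)
    \bigl(f_{+}(\lambda,x)\hat g(\lambda)+
          f_{-}(\lambda,x)\hat g(-\lambda)\bigr)d\lambda.
\end{equation}
This belongs to the $L^{2}$ theory and involves only nonzero energies;
see \cite[Chapter 5]{Yaf}. It is also the starting point of
\cite{We99} and \cite{DMW}, up to the labelling of $W_{\pm}$.
Since $H$ and $H_{0}$ commute with complex conjugation,
$W_{+}g=\overline{W_{-}\bar g}$. As $\HH$ commutes with it too,
it is enough to consider $W_{-}$ in the rest of the paper.

For $a=c+\int e^{i\lambda t}h(t)dt\in\cA$, the Fourier multiplier with
symbol $a$ is $a(D)g=cg+\int h(t)g(\cdot+t)dt$. Hence
\begin{equation}\label{eq.mult}
    \|a(D)g\|_{L^{p}}\le\|a\|_{\cA}\|g\|_{L^{p}},\qquad1\le p\le\infty.
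\end{equation}

\begin{lem}\label{lem.K}
    The operators
    \begin{equation*}
        K_{\pm}g(x)=\uno_{\{\pm x>0\}}\,\frac1{2\pi}
          \int_{\R}f_{\pm}(\lambda,x)\hat g(\lambda)\,d\lambda,
        \qquad\hat g\in L^{1}\cap L^{2},
    \end{equation*}
    extend to operators on $L^{1}+L^{\infty}$ which are bounded on
    $L^{p}$ for all $1\le p\le\infty$.
\end{lem}

\begin{proof}
Write $m_{+}(\lambda,x)=1-\int_{x}^{\infty}m_{+}'(\lambda,t)dt$.
By \eqref{eq.BV} and Fubini's theorem,
\begin{equation*}
    K_{+}g=\uno_{(0,\infty)}\,g-
       \int_{0}^{\infty}\uno_{(0,t)}\cdot m_{+}'(D,t)g\;dt.
\end{equation*}
The right hand side makes sense for $g\in L^{1}+L^{\infty}$. By
Minkowski's inequality and \eqref{eq.mult}, its $L^{p}$ norm is at most
$\bigl(1+\int_{0}^{\infty}\|m_{+}'(\cdot,t)\|_{\cA}\,dt\bigr)\|g\|_{L^{p}}$.
The case of $K_{-}$ follows by the symmetry $x\mapsto-x$.
\end{proof}

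\begin{proof}[Proof of Theorem \ref{thm.1}]
Let $Jg(x)=g(-x)$, and let $P$ be the Fourier multiplier with symbol
$\uno_{(0,\infty)}$. For $x>0$, use \eqref{eq.scat} to eliminate $f_{-}$
from \eqref{eq.rep}:
\begin{equation*}
    2\pi\,W_{-}g(x)=\int_{0}^{\infty}f_{+}(\lambda,x)
       \bigl(T(\lambda)\hat g(\lambda)+R_{+}(\lambda)\hat g(-\lambda)\bigr)
       d\lambda
     +\int_{-\infty}^{0}f_{+}(\lambda,x)\hat g(\lambda)\,d\lambda.
\end{equation*}
For $x<0$, eliminating $f_{+}$ gives the same formula with
$f_{-},R_{-},Jg$ in place of $f_{+},R_{+},g$. Together they read
\begin{equation}\label{eq.fact}
    W_{-}=K_{+}M_{+}+K_{-}M_{-}J,\qquad
    M_{\pm}=I+(T-1)(D)P+R_{\pm}(D)PJ,
\end{equation}
and this holds on all of $L^{2}$ by density. The operators $J$, $K_{\pm}$,
$(T-1)(D)$, $R_{\pm}(D)$ are bounded on every $L^{p}$, $1\le p\le\infty$,
by Lemmas \ref{lem.T}, \ref{lem.K} and \eqref{eq.mult}. The operator $P$
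occurs only at the right end of a term, as
\begin{equation*}
    P=\tfrac12(I+i\HH)\qquad\text{or}\qquad PJ=\tfrac12J(I-i\HH).
\end{equation*}
This proves \eqref{eq.AB}.

By M.~Riesz's theorem, \eqref{eq.AB} extends $W_{\pm}$ boundedly to $L^{p}$
for all $1<p<\infty$, and the bounds for $W_{\pm}^{*}$ follow by duality.
If $g\in L^{\infty}\cap L^{p}$ with $p<\infty$, we may assume $p>1$.
Then $W_{\pm}g=A_{\pm}g+B_{\pm}\HH g$, which gives \eqref{eq.end}.
\end{proof}

\section{The endpoint analysis of the adjoint}\label{sec.end}

\begin{proof}[Proof of Proposition \ref{prop.1}, part (i)]
Put $\tau=T(0)$, $\rho_{\pm}=R_{\pm}(0)$ and
$\sigma=2\tau+\rho_{+}+\rho_{-}$. These numbers are real, because changing
$\lambda$ to $-\lambda$ conjugates $T$ and $R_{\pm}$. We first check that
$\sigma\neq2$. Letting $\lambda\to0$ in \eqref{eq.scat} gives
$\tau f_{\mp}(0,x)=(1+\rho_{\pm})f_{\pm}(0,x)$ and
$\tau^{2}+\rho_{\pm}^{2}=1$, so that
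\begin{equation*}
    (1+\rho_{+})(1+\rho_{-})=\tau^{2}=(1-\rho_{-})(1+\rho_{-}).
\end{equation*}
If $\tau=0$, then $\rho_{\pm}=-1$ since $f_{\pm}(0,\cdot)\not\equiv0$, and
$\sigma=-2$. If $\tau\neq0$, then $\rho_{+}=-\rho_{-}$ and
$\sigma=2\tau\neq2$.

Next, let $F=T\,(f_{+}+f_{-})$. By \eqref{eq.scat}, for $\pm x>0$,
\begin{equation*}
    F(\lambda,x)=e^{-i\lambda|x|}m_{\pm}(-\lambda,x)+
    \bigl(T(\lambda)+R_{\pm}(\lambda)\bigr)e^{i\lambda|x|}m_{\pm}(\lambda,x).
\end{equation*}
By Lemmas \ref{lem.m} and \ref{lem.T}, $F$ is bounded and
\begin{equation*}
    \lim_{n\to\infty}F(\lambda/n,nx)=
      e^{-i\lambda|x|}+(\tau+\rho_{\pm})e^{i\lambda|x|},\qquad\pm x>0.
\end{equation*}
In the same way each of $Tf_{\pm}$ is bounded on $\R^{2}$, so
\eqref{eq.rep} extends by density to all $g$ with
$\hat g\in L^{1}\cap L^{2}$.

Fix $\epsilon>0$ and let $h_{n}$ be the Poisson kernel with
$\hat h_{n}(\lambda)=e^{-\epsilon n|\lambda|}$, so that
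$\|h_{n}\|_{L^{1}}=1$. By \eqref{eq.rep}, a rescaling and dominated
convergence,
\begin{align*}
    \int_{\R}g_{n}\,W_{-}h_{n}\,dx
    &=\frac1{2\pi}\int_{0}^{\infty}\!\!\int_{\R}
        F(\lambda/n,nx)\,e^{-|x|-\epsilon\lambda}\,dx\,d\lambda\\
    &\longrightarrow\frac1{2\pi}\int_{0}^{\infty}
      \Bigl(\frac2{1+i\lambda}+\frac{\sigma}{1-i\lambda}\Bigr)
      e^{-\epsilon\lambda}\,d\lambda.
\end{align*}
The left hand side has modulus at most $\|W_{-}^{*}g_{n}\|_{L^{\infty}}$.
Taking imaginary parts, we obtain
\begin{equation*}
    \liminf_{n\to\infty}\|W_{-}^{*}g_{n}\|_{L^{\infty}}\ge
    \frac{|\sigma-2|}{2\pi}\int_{0}^{\infty}
       \frac{\lambda\,e^{-\epsilon\lambda}}{1+\lambda^{2}}\,d\lambda,
\end{equation*}
and the right hand side tends to $\infty$ as $\epsilon\to0$. On the other
hand $\hat g_{n}\ge0$, whence
$\|\HH g_{n}\|_{L^{\infty}}\le(2\pi)^{-1}\|\hat g_{n}\|_{L^{1}}=g_{n}(0)=1$.
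\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.1}, part (ii)]
Since $T(0)=1$, we are in the resonant case, and $R_{\pm}(0)=0$ by
\eqref{eq.scat}. We read the formulas of Section \ref{sec.jost} in the
Sobolev space $H^{1}=H^{1}(\R_{\lambda})$. Recall that
$\|ab\|_{H^{1}}\le C\|a\|_{H^{1}}\|b\|_{H^{1}}$, that $1/a\in1+H^{1}$
if $a\in1+H^{1}$ has no zeros, and that $H^{1}\subset\cA_{0}$ by the
Cauchy--Schwarz inequality.

Plancherel's theorem gives $\|E_{s}\|_{H^{1}}\le C(1+s)^{3/2}$. So the
$n$-th term of \eqref{eq.series} has $H^{1}$ norm at most
\begin{equation*}
    \frac1{n!}\Bigl(C\int_{x}^{\infty}(1+t-x)^{3/2}|V(t)|\,dt\Bigr)^{n}.
\end{equation*}
Hence $m_{+}(\cdot,x)-1$ is continuous and bounded in $H^{1}$ on every half
line $x\ge c$, and symmetrically for $m_{-}$. The function $u$ in
\eqref{eq.b} satisfies $u'\in L^{1}(\R)$ by \eqref{eq.BV}. Integrating
by parts,
\begin{equation*}
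    b_{+}=1-m_{+}(\cdot,x_{0})-
      \int_{x_{0}}^{\infty}u'(x)\bigl(m_{+}(\cdot,x)-1\bigr)dx\in H^{1},
\end{equation*}
and likewise $b_{-}\in H^{1}$. Now \eqref{eq.invT} and \eqref{eq.R} show
that $T-1$ and $R_{\pm}$ are in $H^{1}$. They vanish at $\lambda=0$, so
their products with $\uno_{(0,\infty)}$ are still in
$H^{1}\subset\cA_{0}$.

Thus the operators $M_{\pm}$ in \eqref{eq.fact}, and with them $W_{-}$,
are bounded on $L^{p}$ for all $1\le p\le\infty$. By duality so is
$W_{-}^{*}$. In particular, if $g\in L^{\infty}\cap L^{p}$ with
$1<p<\infty$, then
\begin{equation*}
    |\langle W_{-}^{*}g,h\rangle|=|\langle g,W_{-}h\rangle|
    \le C\|g\|_{L^{\infty}}\|h\|_{L^{1}}
    \qquad\text{for all }h\in L^{1}\cap L^{\infty},
\end{equation*}
which gives \eqref{eq.endstar} without its last term.
\end{proof}

\end{document}
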